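\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Uq}{U_q(\mathfrak{sl}_2)}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{\bf The double lowering operator $\psi$ for a tridiagonal pair of $q$-Racah type, by way of a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair of $q$-Racah type on a vector space $V$, and let $K,B$ be the maps attached to its two split decompositions. Bockting-Conrad proved that the double lowering operator $\psi$ takes part in two $\Uq$-actions on $V$ with the same Casimir operator, that $\psi$ is a rational function of $K,B$ in four ways, and that $K,B$ satisfy a quadratic equation. We give a short proof of all of this. The maps $aK$ and $a^{-1}B$ solve one and the same Riccati equation, so the inverse of their difference solves a linear equation. The results are read off from that linear equation. The only fact about tridiagonal pairs that we import is the split decomposition theorem. In particular, the existence of $\psi$ and its double lowering property are proved rather than assumed.
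\end{abstract}

\section{Introduction}\label{sec:intro}

In what follows $\K$ is a field, and $V$ is a nonzero finite-dimensional vector space over $\K$. We start with the object of study.

\begin{definition}\label{def:tdp}\cite[Definition 1.1]{ITT}.
Diagonalizable maps $A,A^*\in\End(V)$ form a {\it tridiagonal pair} (or {\it TD pair}) if the following hold.
\begin{enumerate}
\item[(i)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item[(ii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iii)] The only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
A subspace whose index is out of range is understood to be zero.
\end{definition}

One has $d=\delta$ \cite[Lemma 4.5]{ITT}, and we take $d\geq1$. Tridiagonal pairs come from the theory of $Q$-polynomial distance-regular graphs; see \cite{ITT} for their basic properties and \cite{ITq} for their connection with quantum groups.

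Fix lists as in (i), (ii). Write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and $\theta_i^*$ for that of $A^*$ on $V_i^*$. The pair has {\it $q$-Racah type} if
\begin{equation}\label{eq:theta}
\theta_i=aq^{d-2i}+a^{-1}q^{2i-d},\qquad \theta^*_i=bq^{d-2i}+b^{-1}q^{2i-d}\qquad(0\le i\le d)
\end{equation}
for some nonzero $q,a,b\in\K$ with $q^4\ne1$. Suppose that this is so. The {\it first} and {\it second split decompositions} of $V$ consist of the subspaces
\begin{align*}
U_i&=(V_0^*+\cdots+V_i^*)\cap(V_i+\cdots+V_d),\\
U_i^\Downarrow&=(V_0^*+\cdots+V_i^*)\cap(V_0+\cdots+V_{d-i})
\end{align*}
for $0\le i\le d$. As in \cite[Section 1.1]{ITaug}, let $K$ act on $U_i$ as $q^{d-2i}$, let $B$ act on $U_i^\Downarrow$ as $q^{d-2i}$, and put
\begin{equation}\label{eq:R}
R=A-aK-a^{-1}K^{-1},\qquad\qquad R^\Downarrow=A-a^{-1}B-aB^{-1}.
\end{equation}
Also put $K_i=U_i\cap U_i^\Downarrow$. The {\it double lowering operator} was introduced by Bockting-Conrad in \cite{BC1}. In the normalization of \cite[Lemma 5.1]{BC2}, it is the unique $\psi\in\End(V)$ such that
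\begin{equation}\label{eq:char}
\psi R-R\psi=(q-q^{-1})(K-K^{-1}),\qquad \psi K_i=0\quad(0\le i\le d/2).
\end{equation}

The main results of \cite{BC2} are the following.
\begin{enumerate}
\item[(a)] Each of the triples $\psi,R,K$ and $\psi,R^\Downarrow,B$ gives a $\Uq$-module structure on $V$ (Theorem \ref{thm:actions} below).
\item[(b)] Both modules are direct sums of explicit irreducible modules, and the Casimir element acts in the same way on the two (Theorem \ref{thm:cas}).
\item[(c)] The map $\psi$ is a rational function of each of $BK^{-1}$, $KB^{-1}$, $K^{-1}B$, $B^{-1}K$ (Theorem \ref{thm:four}).
\item[(d)] The maps $K,B$ satisfy (Theorem \ref{thm:quad})
\begin{equation}\label{eq:quad}
aK^2-\frac{a^{-1}q-aq^{-1}}{q-q^{-1}}\,KB-\frac{aq-a^{-1}q^{-1}}{q-q^{-1}}\,BK+a^{-1}B^2=0.
\end{equation}
\end{enumerate}
The proof in \cite{BC2} rests on two earlier papers. It needs Nomura's refinement of the split decomposition \cite{Nomura}, the construction of $\psi$ on that refinement \cite[Section 11]{BC1}, and the theorem that $\psi$ is the same for both split decompositions \cite[Corollary 15.2]{BC1}. From these it derives (a) and (b), and it obtains (c), (d) by comparing four expressions for the Casimir operator.

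Our proof needs none of these three ingredients. We start from the formula
\[
\psi=q^{-1}(K-B)(aK-a^{-1}B)^{-1},
\]
in which the symmetry between the two split decompositions is visible. Both $X=aK$ and $X=a^{-1}B$ solve the Riccati equation
\[
qXA-q^{-1}AX=(q-q^{-1})(X^2+I).
\]
It is a classical device, going back to Euler, that the reciprocal of the difference of two solutions of a Riccati equation satisfies a linear equation. In our case this is a linear equation for $\psi$. One look at its blocks shows that $\psi U_i\subseteq U_{i-1}$, and the equation then collapses to the commutator relation in (\ref{eq:char}). Items (a), (c), (d) follow in a few lines each. A dimension count gives (b), and also shows that (\ref{eq:char}) has our $\psi$ as its only solution. Thus the three ingredients above, in the $q$-Racah case, come out as consequences.

We mention the closest later work. The map $(aK-a^{-1}B)/(a-a^{-1})$ is studied by Bockting-Conrad in \cite[Section 6]{BC3}. That paper takes (c) as the definition of $\psi$, and Lemma 6.8 there gives the $q$-commutator of $A$ with the inverse of this map. The corresponding element of $\Uq$ appears in the paper \cite{BCT} of Bockting-Conrad and Terwilliger, which explains the algebra presented by (\ref{eq:quad}) and the two Riccati equations. Both papers quote the results of \cite{BC2} as input. Terwilliger describes $\psi$ by means of $L$-operators in \cite{TerL}, and develops analogs of the above formulas for operators on polynomials in \cite{TerP}. As far as we know, the derivation of (a)--(d) from the linearized Riccati equation is new.

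Here is the plan. Sections \ref{sec:prelim} and \ref{sec:split} collect elementary facts about the eigenvalues and about $K,B$. Section \ref{sec:psi} contains the main argument. Section \ref{sec:mod} treats the $\Uq$-module structures, and Section \ref{sec:rel} treats the equations among $\psi,K,B$.

\section{Preliminaries}\label{sec:prelim}

\begin{assump}\label{assump}
From now on $A,A^*$ is a TD pair on $V$ with $d\ge1$, whose eigenvalues satisfy (\ref{eq:theta}). We keep the notation $U_i$, $U_i^\Downarrow$, $K_i$, $K$, $B$, $R$, $R^\Downarrow$ of Section \ref{sec:intro}, and abbreviate $c=q-q^{-1}$. Note that $c\neq0$.
\end{assump}

\begin{note}\label{note:rev}
The list $V_d,\ldots,V_0$ also satisfies Definition \ref{def:tdp}(i), and it satisfies (\ref{eq:theta}) with $a^{-1}$ in place of $a$. Passing to this list will be called {\it reversal}. Reversal fixes $A$, $q$, $K_i$ and makes the exchanges
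\[
a\leftrightarrow a^{-1},\qquad U_i\leftrightarrow U_i^\Downarrow,\qquad K\leftrightarrow B,\qquad R\leftrightarrow R^\Downarrow.
\]
Anything proved under Assumption \ref{assump} remains true after reversal.
\end{note}

We will need the eigenvalue formula at half-integer indices. For an integer $i$ put
\[
\mu_i=aq^{d-2i-1}+a^{-1}q^{2i+1-d}.
\]

\begin{lemma}\label{lem:scalars}
We have $a^2\ne1$, and $q^{2j}\ne1$ for $1\le j\le d$. The scalars $\mu_0,\mu_1,\ldots,\mu_{d-1}$ are distinct.
\end{lemma}
\begin{proof}
For $0\le i<j\le d$ both factors in
\[
\theta_i-\theta_j=(q^{j-i}-q^{i-j})(aq^{d-i-j}-a^{-1}q^{i+j-d})
\]
are nonzero. Taking $(i,j)=(0,d)$ gives $a^2\neq1$, and taking $i=0$ gives $q^{2j}\neq1$. For $0\le i<j\le d-1$,
\[
\mu_i-\mu_j=(q^{j-i}-q^{i-j})(aq^{d-i-j-1}-a^{-1}q^{i+j+1-d}).
\]
This is the first factor of $\theta_i-\theta_j$ times the second factor of $\theta_i-\theta_{j+1}$, so it is nonzero.
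\end{proof}

\section{The split decompositions and the maps $K,B$}\label{sec:split}

Assumption \ref{assump} remains in force. Put $W_i=V_0^*+\cdots+V_i^*$ for $0\le i\le d$, and $W_{-1}=0$. The next statement is the split decomposition theorem of Ito, Tanabe and Terwilliger.

\begin{lemma}\label{lem:split}{\rm\cite[Theorem 4.6]{ITT}.}
The space $V$ is the direct sum of $U_0,\ldots,U_d$. For $0\le i\le d$ we have $(A-\theta_iI)U_i\subseteq U_{i+1}$ and
\[
U_0+\cdots+U_i=W_i,\qquad\qquad U_i+\cdots+U_d=V_i+\cdots+V_d.
\]
\end{lemma}

By reversal, $V$ is also the direct sum of the $U_i^\Downarrow$, with $U_0^\Downarrow+\cdots+U_i^\Downarrow=W_i$ and $U_i^\Downarrow+\cdots+U_d^\Downarrow=V_0+\cdots+V_{d-i}$. Comparing dimensions,
\begin{equation}\label{eq:dim}
\dim U_i=\dim V_i^*=\dim U_i^\Downarrow=\dim V_{d-i}=\dim U_{d-i}.
\end{equation}
By Lemma \ref{lem:scalars} the scalars $q^{d-2i}$ $(0\le i\le d)$ are distinct, so the $U_i$ are the eigenspaces of $K$ and the $U_i^\Downarrow$ are those of $B$. By (\ref{eq:theta}) and (\ref{eq:R}), the map $R$ agrees with $A-\theta_iI$ on $U_i$. Hence
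\begin{equation}\label{eq:KR}
RU_i\subseteq U_{i+1}\quad(0\le i\le d),\qquad\qquad qKR=q^{-1}RK.
\end{equation}

The following equations are from \cite[Section 1.1]{ITaug}.

\begin{lemma}\label{lem:ric}
Each of $X=aK$ and $X=a^{-1}B$ satisfies
\begin{equation}\label{eq:ric}
qXA-q^{-1}AX=c\,(X^2+I).
\end{equation}
\end{lemma}
\begin{proof}
For $X=aK$, substitute $R=A-X-X^{-1}$ into $qXR=q^{-1}RX$. Reversal gives the other case.
\end{proof}

\begin{lemma}\label{lem:D}
The map $D=aK-a^{-1}B$ is invertible. For $0\le i\le d$ we have $D^{-1}W_i=W_i$ and $(K-B)W_i\subseteq W_{i-1}$.
\end{lemma}
\begin{proof}
Both $K$ and $B$ preserve each $W_i$, and act on $W_i/W_{i-1}$ as $q^{d-2i}$. On this quotient $K-B$ therefore acts as zero, and $D$ acts as the nonzero scalar $(a-a^{-1})q^{d-2i}$.
\end{proof}

\section{A linear equation for $\psi$}\label{sec:psi}

Still under Assumption \ref{assump}, we now construct $\psi$. Nothing about the operator of \cite{BC1} will be used. That our map is this operator is the content of Corollary \ref{cor:same}.

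\begin{definition}\label{def:psi}
Let $\psi=q^{-1}(K-B)D^{-1}$, where $D=aK-a^{-1}B$.
\end{definition}

Reversal changes the sign of both $K-B$ and $D$, so {\it reversal fixes $\psi$}. By Lemma \ref{lem:D} we have $\psi W_i\subseteq W_{i-1}$ for $0\le i\le d$. Since $D-a^{-1}(K-B)=(a-a^{-1})K$,
\begin{equation}\label{eq:KD}
(a-a^{-1})KD^{-1}=I-a^{-1}q\psi.
\end{equation}

Put
\[
G=aq^{-1}K+a^{-1}qK^{-1},\qquad\qquad H=aqK+a^{-1}q^{-1}K^{-1}.
\]
On $U_i$ the map $G$ acts as $\mu_i$ and the map $H$ acts as $\mu_{i-1}$.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
\psi R-R\psi-c\,(K-K^{-1})=q\,(G\psi-\psi H).
\end{equation}
\end{lemma}
\begin{proof}
Write $X=aK$, so that $a^{-1}B=X-D$. Subtracting the two instances of (\ref{eq:ric}) gives
\[
qDA-q^{-1}AD=c\,(XD+DX-D^2).
\]
Multiply by $D^{-1}$ on both sides and rearrange:
\[
(qA-cX)D^{-1}-D^{-1}(q^{-1}A+cX)=-cI.
\]
Since $A=R+X+X^{-1}$, we have $qA-cX=qR+G$ and $q^{-1}A+cX=q^{-1}R+H$. Now multiply on the left by $(a-a^{-1})K$. By (\ref{eq:KR}) we have $K(qR+G)=(q^{-1}R+G)K$, so (\ref{eq:KD}) yields
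\[
(q^{-1}R+G)(I-a^{-1}q\psi)-(I-a^{-1}q\psi)(q^{-1}R+H)=-c\,(a-a^{-1})K.
\]
The left-hand side is $G-H+a^{-1}(\psi R-R\psi)-a^{-1}q(G\psi-\psi H)$. Substitute $G-H=-c\,(aK-a^{-1}K^{-1})$ and multiply by $a$ to get (\ref{eq:key}).
\end{proof}

\begin{prop}\label{prop:lower}
For $0\le i\le d$ we have $\psi U_i\subseteq U_{i-1}$ and $\psi U_i^\Downarrow\subseteq U_{i-1}^\Downarrow$. Moreover
\begin{equation}\label{eq:comm}
\psi R-R\psi=c\,(K-K^{-1}),\qquad\qquad \psi R^\Downarrow-R^\Downarrow\psi=c\,(B-B^{-1}).
\end{equation}
\end{prop}
\begin{proof}
Let $F_0,\ldots,F_d$ be the projections belonging to the decomposition $U_0,\ldots,U_d$, and set $F_{-1}=F_{d+1}=0$. Since $\psi W_i\subseteq W_{i-1}$, we have $F_j\psi F_i=0$ for $j\ge i$.

Suppose that $F_j\psi F_i\ne0$ for some $i,j$ with $i-j\ge2$, and choose such a pair with $i-j$ as large as possible. Multiply (\ref{eq:key}) by $F_j$ on the left and by $F_i$ on the right. By (\ref{eq:KR}) and maximality,
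\[
F_j\psi RF_i=(F_j\psi F_{i+1})RF_i=0,\qquad F_jR\psi F_i=F_jR(F_{j-1}\psi F_i)=0.
\]
Also $F_j(K-K^{-1})F_i=0$. What remains is
\[
0=q\,(\mu_j-\mu_{i-1})\,F_j\psi F_i.
\]
As $0\le j<i-1\le d-1$, this contradicts Lemma \ref{lem:scalars}.

Therefore $\psi U_i\subseteq U_{i-1}$ for all $i$. It follows that $G\psi$ and $\psi H$ both agree with $\mu_{i-1}\psi$ on $U_i$. So the right-hand side of (\ref{eq:key}) vanishes, which is the first equation in (\ref{eq:comm}). The other assertions follow by reversal, because reversal fixes $\psi$.
\end{proof}

\begin{cor}\label{cor:two}
We have $K\psi=q^2\psi K$, $B\psi=q^2\psi B$, and
\begin{equation}\label{eq:two}
\psi=q^{-1}(K-B)D^{-1}=q\,D^{-1}(K-B).
\end{equation}
For $0\le i\le d$ the kernel of $\psi$ on $U_i$ is $K_i$.
\end{cor}
\begin{proof}
The first two equations restate the inclusions in Proposition \ref{prop:lower}. They give $D\psi=q^2\psi D=q(K-B)$, and (\ref{eq:two}) follows. By (\ref{eq:two}), a vector $u\in U_i$ is killed by $\psi$ exactly when $Bu=Ku=q^{d-2i}u$, that is, when $u\in U_i^\Downarrow$.
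\end{proof}

\section{Two $\Uq$-module structures on $V$}\label{sec:mod}

The algebra $\Uq$ has generators $e,f,k^{\pm1}$ subject to $kk^{-1}=k^{-1}k=1$ and
\[
ke=q^2ek,\qquad kf=q^{-2}fk,\qquad ef-fe=c^{-1}(k-k^{-1}).
\]
Its normalized Casimir element
\[
\Lambda=c^2ef+q^{-1}k+qk^{-1}=c^2fe+qk+q^{-1}k^{-1}
\]
is central \cite[Lemma 2.7]{Jantzen}. Write $[j]=c^{-1}(q^j-q^{-j})$. The module $L(n,1)$ has a basis $v_0,\ldots,v_n$ with
\[
ev_j=[n+1-j]v_{j-1},\qquad fv_j=[j+1]v_{j+1},\qquad kv_j=q^{n-2j}v_j,
\]
where $v_{-1}=v_{n+1}=0$. For $n\le d$ it is irreducible. Indeed, by Lemma \ref{lem:scalars} the eigenvalues of $k$ are distinct and $[1],\ldots,[n]$ are nonzero, so a nonzero submodule contains some $v_j$ and then all of them.

We return to the setting of Assumption \ref{assump}.

\begin{thm}\label{thm:actions}
Each row of the following table defines a $\Uq$-module structure on $V$.
\begin{center}
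\begin{tabular}{c|ccc}
 & $e$ & $f$ & $k^{\pm1}$\\ \hline
{\rm first structure} & $c^{-1}\psi$ & $c^{-1}R$ & $K^{\pm1}$\\
{\rm second structure} & $c^{-1}\psi$ & $c^{-1}R^\Downarrow$ & $B^{\pm1}$
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
For the first row, the defining relations are (\ref{eq:KR}), (\ref{eq:comm}) and $K\psi=q^2\psi K$. The second row is the reversal of the first.
\end{proof}

We now decompose these modules, recovering Nomura's refinement \cite{Nomura} along the way. Let $M$ be the algebra of polynomials in $A$. By the definition of $U_i$ and $U_i^\Downarrow$,
\[
K_i=W_i\cap(V_i+\cdots+V_{d-i})\qquad(0\le i\le d/2).
\]
For such $i$ put $\lambda_i=q^{d-2i+1}+q^{2i-d-1}$. These scalars are distinct by Lemma \ref{lem:scalars}, since for $0\le i<j\le d/2$,
\[
\lambda_i-\lambda_j=c^2\,[j-i]\,[d+1-i-j]
\]
and both $j-i$ and $d+1-i-j$ lie between $1$ and $d$.

\begin{lemma}\label{lem:string}
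Let $0\le i\le d/2$ and $0\ne v\in K_i$, and put $n=d-2i$. Then $v,Rv,\ldots,R^nv$ is a basis of $Mv$. For the first structure, $Mv$ is a submodule isomorphic to $L(n,1)$, on which $\Lambda$ acts as $\lambda_i$.
\end{lemma}
\begin{proof}
By (\ref{eq:KR}) and the sentence preceding it,
\[
R^jv=(A-\theta_{i+j-1}I)\cdots(A-\theta_iI)v\in U_{i+j}\qquad(0\le j\le n+1).
\]
For $j=n+1$ this vector is zero, because $v\in V_i+\cdots+V_{d-i}$. Hence $v,Rv,\ldots,R^nv$ span $Mv$.

Since $\psi v=0$, the second expression for $\Lambda$ gives $\Lambda v=\lambda_iv$. As $\Lambda$ is central, $\Lambda R^jv=\lambda_iR^jv$ for all $j$. The first expression for $\Lambda$ now gives, for $1\le j\le n$,
\[
\psi R^jv=(\lambda_i-q^{-1}K-qK^{-1})R^{j-1}v=c^2\,[j]\,[n+1-j]\,R^{j-1}v.
\]
These coefficients are nonzero. So $v,Rv,\ldots,R^nv$ are nonzero, and they are independent because they lie in different $U_h$. The vectors $v_j=(c^j[1][2]\cdots[j])^{-1}R^jv$ satisfy the formulas that define $L(n,1)$.
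\end{proof}

\begin{lemma}\label{lem:refine}
For $0\le h\le d$ and $m=\min\{h,d-h\}$,
\[
U_h=\bigoplus_{i=0}^{m}R^{h-i}K_i.
\]
\end{lemma}
\begin{proof}
Let $0\le i\le m$, so that $0\le h-i\le d-2i$. By Lemma \ref{lem:string}, the subspace $R^{h-i}K_i$ of $U_h$ has the same dimension as $K_i$, and $\Lambda$ acts on it as $\lambda_i$. The $\lambda_i$ are distinct, so the sum is direct and has dimension $\sum_{i=0}^m\dim K_i$. On the other hand, $\psi:U_i\to U_{i-1}$ has kernel $K_i$, so $\dim U_i\le\dim K_i+\dim U_{i-1}$. With (\ref{eq:dim}) this gives $\dim U_h=\dim U_m\le\sum_{i=0}^m\dim K_i$.
\end{proof}

\begin{thm}\label{thm:cas}
We have $V=\bigoplus_{0\le i\le d/2}MK_i$. For either structure in Theorem \ref{thm:actions}, $MK_i$ is a direct sum of $\dim K_i$ irreducible submodules isomorphic to $L(d-2i,1)$, and $\Lambda$ acts on $MK_i$ as $q^{d-2i+1}+q^{2i-d-1}$. In particular, both modules are semisimple, and the two actions of $\Lambda$ on $V$ are equal.
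\end{thm}
\begin{proof}
Choose a basis of each $K_i$. By Lemmas \ref{lem:string} and \ref{lem:refine}, $V$ is the direct sum of the subspaces $Mv$ as $v$ runs through these bases. This proves the claims for the first structure. Reversal fixes $M$, $K_i$ and $\lambda_i$, so they hold for the second structure too.
\end{proof}

\begin{cor}\label{cor:same}
The map $\psi$ of Definition \ref{def:psi} is the unique solution of {\rm(\ref{eq:char})}. It is therefore the double lowering operator of {\rm\cite{BC1,BC2}}.
\end{cor}
\begin{proof}
It is a solution by Proposition \ref{prop:lower} and Corollary \ref{cor:two}. The difference of two solutions commutes with $R$ and vanishes on $K_i$ for $0\le i\le d/2$, so it is zero by Lemma \ref{lem:refine}.
\end{proof}

\section{How $\psi$, $K$ and $B$ are related}\label{sec:rel}

Assumption \ref{assump} is again in force. The formulas of this section are all rearrangements of (\ref{eq:two}). In each fraction below, the numerator commutes with the denominator.

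\begin{thm}\label{thm:four}
We have
\begin{align*}
\psi&=\frac{I-BK^{-1}}{q(aI-a^{-1}BK^{-1})}=\frac{I-KB^{-1}}{q(a^{-1}I-aKB^{-1})}\\[4pt]
&=\frac{q(I-K^{-1}B)}{aI-a^{-1}K^{-1}B}=\frac{q(I-B^{-1}K)}{a^{-1}I-aB^{-1}K},
\end{align*}
and all four denominators are invertible.
\end{thm}
\begin{proof}
For any invertible $T\in\End(V)$, the maps $DT^{-1}$ and $T^{-1}D$ are invertible, and (\ref{eq:two}) gives
\[
\psi=q^{-1}\bigl((K-B)T^{-1}\bigr)\bigl(DT^{-1}\bigr)^{-1}=q\,\bigl(T^{-1}D\bigr)^{-1}\bigl(T^{-1}(K-B)\bigr).
\]
Take $T=K$ and $T=B$.
\end{proof}

\begin{thm}\label{thm:quad}
The maps $K,B$ satisfy the quadratic equation {\rm(\ref{eq:quad})}.
\end{thm}
\begin{proof}
Multiplying (\ref{eq:two}) by $D$ on both sides gives
\[
q\,(K-B)(aK-a^{-1}B)-q^{-1}(aK-a^{-1}B)(K-B)=0.
\]
The left-hand side expands to $c$ times the left-hand side of (\ref{eq:quad}).
\end{proof}

Finally we record the equivalent forms given in \cite[Theorems 9.4 and 9.10]{BC2}.

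\begin{cor}
We have
\begin{equation}\label{eq:BK}
BK^{-1}=\frac{I-aq\psi}{I-a^{-1}q\psi},\qquad\qquad K^{-1}B=\frac{I-aq^{-1}\psi}{I-a^{-1}q^{-1}\psi},
\end{equation}
and the reciprocal fractions equal $KB^{-1}$ and $B^{-1}K$. Moreover
\[
aB^{-2}-\frac{a^{-1}q-aq^{-1}}{q-q^{-1}}\,K^{-1}B^{-1}-\frac{aq-a^{-1}q^{-1}}{q-q^{-1}}\,B^{-1}K^{-1}+a^{-1}K^{-2}=0.
\]
\end{cor}
\begin{proof}
By (\ref{eq:KD}) and its reversal, $(a-a^{-1})KD^{-1}=I-a^{-1}q\psi$ and $(a-a^{-1})BD^{-1}=I-aq\psi$. In the same way, the second expression in (\ref{eq:two}) gives $(a-a^{-1})D^{-1}K=I-a^{-1}q^{-1}\psi$ and $(a-a^{-1})D^{-1}B=I-aq^{-1}\psi$. These four maps are invertible, and taking quotients gives (\ref{eq:BK}) and its reciprocals.

By (\ref{eq:BK}), the maps $BK^{-1}$ and $K^{-1}B$ commute, so $K^{-1}B^2K^{-1}=BK^{-2}B$. The last equation is now $B^{-1}K^{-1}$ times (\ref{eq:quad}) times $K^{-1}B^{-1}$.
\end{proof}

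\begin{note}
The argument works over any field containing the parameters, and $q$ is allowed to be a root of unity. The form of the $\theta_i^*$ in (\ref{eq:theta}) was never used.
\end{note}

\begin{thebibliography}{99}

\bibitem{BC1} S. Bockting-Conrad, Two commuting operators associated with a tridiagonal pair, {\it Linear Algebra Appl.} 437 (2012); arXiv:1110.3434.

\bibitem{BC2} S. Bockting-Conrad, Tridiagonal pairs of $q$-Racah type, the double lowering operator $\psi$, and the quantum algebra $\Uq$, {\it Linear Algebra Appl.} 445 (2014); arXiv:1307.7410.

\bibitem{BC3} S. Bockting-Conrad, Some $q$-exponential formulas involving the double lowering operator $\psi$ for a tridiagonal pair, arXiv:1907.01157.

\bibitem{BCT} S. Bockting-Conrad and P. Terwilliger, The algebra $\Uq$ in disguise, {\it Linear Algebra Appl.} 459 (2014); arXiv:1307.7572.

\bibitem{ITT} T. Ito, K. Tanabe and P. Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, in {\it Codes and Association Schemes}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 56, Amer. Math. Soc., 2001, 167--192.

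\bibitem{ITq} T. Ito and P. Terwilliger, Tridiagonal pairs of $q$-Racah type, {\it J. Algebra} 322 (2009); arXiv:0807.0271.

\bibitem{ITaug} T. Ito and P. Terwilliger, The augmented tridiagonal algebra, {\it Kyushu J. Math.} 64 (2010), 81--144.

\bibitem{Jantzen} J. C. Jantzen, {\it Lectures on Quantum Groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem{Nomura} K. Nomura, A refinement of the split decomposition of a tridiagonal pair, {\it Linear Algebra Appl.} 403 (2005), 1--23.

\bibitem{TerL} P. Terwilliger, Tridiagonal pairs of $q$-Racah type, the Bockting operator $\psi$, and $L$-operators for $U_q(L(\mathfrak{sl}_2))$, {\it Ars Math. Contemp.} 14 (2018), 55--65; arXiv:1608.07613.

\bibitem{TerP} P. Terwilliger, Double lowering operators on polynomials, {\it SIGMA} 17 (2021), 009; arXiv:2003.09666.

\end{thebibliography}

\end{document}
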